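\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\vinf}{v^\infty}
\newcommand{\uinf}{u^\infty}
\newcommand{\moy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Diam}{Diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Long time behavior of the field-road diffusion model: a proof by a sum of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Alfaro and Chainais-Hillairet proved that the quadratic entropy of the field-road diffusion model in a bounded cylinder decays exponentially, both for the PDE system and for a TPFA finite volume scheme. We give a simpler proof of both results. Once the population of the road is spread uniformly over the field, the entropy is exactly a sum of two squares. One is bounded by the classical Poincar\'e-Wirtinger inequality, the other by integration along vertical lines. The continuous rate is explicit and at least as large as the original one, and the discrete rate is independent of the mesh. The same identity yields a rate that does not depend on the diffusion coefficient of the road.
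\end{abstract}

\section{Introduction}\label{s:intro}

Roads, rivers and cleared corridors can carry a species or a disease much faster than the surrounding land. The \emph{field-road} model of Berestycki, Roquejoffre and Rossi \cite{BRR} describes this by coupling an equation in a domain with a second equation on its boundary. They showed that a sufficiently fast diffusion on the road speeds up a Fisher-KPP invasion. In the absence of reaction, the fundamental solution in a half-space was computed in \cite{ADT}. In a bounded cylinder, Alfaro and Chainais-Hillairet \cite{AC} proved exponential convergence to equilibrium, for the model and for a finite volume scheme. Our purpose is to simplify their proof.

\subsection{The continuous model}

Let $N\geq 2$, $L>0$, and let $\omega\subset\R^{N-1}$ be bounded, open and convex. The field is $\Omega=\omega\times(0,L)$, and the road is $\omega$, identified with $\omega\times\{0\}$. Given positive constants $d,D,\mu,\nu$, the densities $v(t,x,y)$ and $u(t,x)$ solve, for $t>0$,
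\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v & \text{in }\Omega,\\[3pt]
-d\,\partial_y v|_{y=0}=\mu u-\nu v|_{y=0} & \text{in }\omega,\\[3pt]
\partial_t u=D\Delta u+\nu v|_{y=0}-\mu u & \text{in }\omega,
\end{array}
\right.
\end{equation}
with zero Neumann conditions for $u$ on $\partial\omega$ and for $v$ on the rest of $\partial\Omega$. The initial datum is $(v_0,u_0)\in L^2(\Omega)\times L^2(\omega)$, with total mass $M_0=\int_\Omega v_0+\int_\omega u_0$. This covers the bounded nonnegative data of \cite{AC}.

We write $m_U$ for the measure of $U$, $\Vert\cdot\Vert_U$ for the norm of $L^2(U)$, and $\moy f$ for the mean of $f$ over its domain. A function $g$ on $\omega$ is also regarded as a function on $\Omega$ that does not depend on $y$. Its mean is unchanged, and $\Vert g\Vert_\Omega^2=L\Vert g\Vert_\omega^2$.

\subsection{The TPFA finite volume scheme}\label{ss:scheme}

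For the scheme of \cite{AC}, $\omega$ is a polytope, and both $\Omega$ and $\omega$ carry an admissible mesh in the sense of \cite{EGH}. Thus each domain is partitioned into convex polytopes $K$, each with an interior point $x_K$. Across an interior face $\sigma=K|K'$, one has
\begin{equation}\label{ortho}
x_{K'}-x_K=d_\sigma\, n_{K,\sigma},\qquad d_\sigma>0,
\end{equation}
where $n_{K,\sigma}$ is the unit normal to $\sigma$ pointing out of $K$.

The sets of cells are denoted by $\cT_\Omega$ and $\cT_\omega$, and the cells and faces of the road carry a star. The two meshes are compatible: the cells $K^*\in\cT_\omega$ are exactly the faces of the field mesh lying in $\{y=0\}$. Such a \emph{road face} is written $\sigma=K|K^*$, where $K\in\cT_\Omega$ is the cell above it, and $d_\sigma$ is then the height of $x_K$. For all these faces we set $\tau_\sigma=m_\sigma/d_\sigma$, with $m_\sigma=1$ when the face is a point.

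Let $\delta t>0$, and let $v_K^0$, $u_{K^*}^0$ be the cell averages of $v_0$, $u_0$. For $n\geq1$, the unknowns $v_K^n$, $v_{K^*}^n$, $u_{K^*}^n$ satisfy
\begin{subequations}\label{scheme}
\begin{align}
&m_K\frac{v_K^n-v_K^{n-1}}{\delta t}+d\sum_{\sigma=K|K'}\tau_\sigma(v_K^n-v_{K'}^n)+d\sum_{\sigma=K|K^*}\tau_\sigma(v_K^n-v_{K^*}^n)=0,\label{scheme.v}\\
&d\,\tau_\sigma(v_K^n-v_{K^*}^n)=m_{K^*}(\nu v_{K^*}^n-\mu u_{K^*}^n),\label{scheme.i}\\
&m_{K^*}\frac{u_{K^*}^n-u_{K^*}^{n-1}}{\delta t}+D\sum_{\sigma^*=K^*|K'^*}\tau_{\sigma^*}(u_{K^*}^n-u_{K'^*}^n)=m_{K^*}(\nu v_{K^*}^n-\mu u_{K^*}^n),\label{scheme.u}
\end{align}
\end{subequations}
respectively for each $K\in\cT_\Omega$, each road face $\sigma=K|K^*$, and each $K^*\in\cT_\omega$.

\subsection{Main results and organization}

We prove the entropy-dissipation inequality and the exponential decay of \cite{AC} in the continuous setting (Theorems \ref{th:PW} and \ref{th:decay}) and in the discrete one (Theorems \ref{th:PW-dis} and \ref{th:decay-dis}).

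In \cite{AC}, the road is thickened into a layer, and the entropy is written as a double integral for a probability measure on the enlarged domain. This integral is split into three parts, and the mixed part into three more. The recent work \cite{ACN} on nonlinear exchanges relies on the same argument. Analogous inequalities are known for volume-surface systems on smooth domains. Egger, Fellner, Pietschmann and Tang \cite{EFPT} obtain one by compactness, hence without a value for the constant. Fellner, Latos and Tang \cite{FLT} and Fellner and Tang \cite{FT} reach computable constants by combining Poincar\'e inequalities, a trace inequality and a separate inequality for the spatial means. These three works allow other geometries but do not treat finite volumes.

Here we use the cylinder to compare $u$ and $v$ at every point of the field. We introduce the \emph{total density} and the \emph{imbalance}
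\begin{equation}\label{wz}
w:=v+\frac uL,\qquad z:=\nu v-\mu u\qquad\text{in }\Omega.
\end{equation}
The entropy is exactly a combination of $\Vert w-\moy w\Vert_\Omega^2$ and $\Vert z\Vert_\Omega^2$, see Lemma \ref{lem:squares}, and each term is bounded in one step. No auxiliary domain, compactness argument, trace inequality or estimate of the means is needed. Since the identity contains no derivative, it applies to the scheme as it stands.

The ingredients are classical. The variables \eqref{wz} mimic the conserved quantity and the reaction rate of a reversible reaction $A\rightleftharpoons B$, and the identity is Lagrange's. Vertical integration already appears in the estimate of the mixed part in \cite{AC}. Summing jumps along lines is the technique of Eymard, Gallou\"et and Herbin \cite{EGH}. Our contribution is the reduction of the coupled inequality to these standard steps through \eqref{wz}.

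Section \ref{s:cont} deals with the system \eqref{syst} and Section \ref{s:dis} with the scheme \eqref{scheme}. Section \ref{s:rate}, which the proofs do not use, discusses the size of the rate.

\section{Long time behavior of the continuous model}\label{s:cont}

\subsection{Mass conservation and steady-state}

The solution of \eqref{syst} is continuous on $[0,+\infty)$ with values in $L^2(\Omega)\times L^2(\omega)$, and of class $C^1$ on $(0,+\infty)$ with values in $H^1(\Omega)\times H^1(\omega)$. For every $(\varphi,\psi)$ in the latter space it satisfies
\begin{equation}\label{weak}
\int_\Omega\partial_tv\,\varphi+\int_\omega\partial_tu\,\psi=-d\int_\Omega\nabla v\cdot\nabla\varphi-D\int_\omega\nabla u\cdot\nabla\psi-\int_\omega(\nu v|_{y=0}-\mu u)(\varphi|_{y=0}-\psi).
\end{equation}
The choice $\varphi=\psi=1$ shows that, at all times,
\begin{equation}\label{mass}
\int_\Omega v+\int_\omega u=M_0.
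\end{equation}
The steady-state with this mass is the pair of constants determined by
\begin{equation}\label{steady}
\nu\vinf=\mu\uinf,\qquad m_\Omega\vinf+m_\omega\uinf=M_0.
\end{equation}

\subsection{Exponential decay of the entropy}

We define the entropy and the dissipation of a pair $(v,u)$ by
\begin{align}
\cH&:=\frac\nu2\Vert v-\vinf\Vert_\Omega^2+\frac\mu2\Vert u-\uinf\Vert_\omega^2,\label{H}\\
\cD&:=d\nu\Vert\nabla v\Vert_\Omega^2+D\mu\Vert\nabla u\Vert_\omega^2+\Vert\nu v|_{y=0}-\mu u\Vert_\omega^2.\label{D}
\end{align}
When $M_0>0$, dividing both by the constant $\nu\vinf=\mu\uinf$ gives the functionals $\cH_2$ and $\cD_2$ of \cite{AC}. This common factor affects none of the statements below, nor their discrete versions.

\begin{proposition}[Entropy dissipation]\label{prop:diss}
The solution of \eqref{syst} satisfies $\frac{d}{dt}\cH=-\cD$ for $t>0$.
\end{proposition}

\begin{proof}
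Take $\varphi=\nu(v-\vinf)$ and $\psi=\mu(u-\uinf)$ in \eqref{weak}. By \eqref{steady}, $\varphi-\psi=\nu v-\mu u$.
\end{proof}

For a bounded convex open set $U$, let $P_U<+\infty$ be the best constant in the classical Poincar\'e-Wirtinger inequality
\begin{equation}\label{PW}
\Vert f-\moy f\Vert_U^2\leq P_U\Vert\nabla f\Vert_U^2,\qquad f\in H^1(U).
\end{equation}

\begin{theorem}[Entropy is controlled by dissipation]\label{th:PW}
Every $(v,u)\in H^1(\Omega)\times H^1(\omega)$ satisfying \eqref{mass} obeys $\Lambda\cH\leq\cD$, where
\begin{equation}\label{Lambda}
\Lambda:=2(\nu+\mu L)\left(\frac{\mu LP_\Omega}{d}+\frac{\nu P_\omega}{D}+L+\frac{\nu L^2}{2d}\right)^{-1}.
\end{equation}
\end{theorem}

With Proposition \ref{prop:diss}, this gives $\frac d{dt}\cH\leq-\Lambda\cH$, and therefore the following result.

\begin{theorem}[Exponential decay of the entropy]\label{th:decay}
The solution of \eqref{syst} satisfies
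\[
0\leq\cH(t)\leq\cH(0)\,e^{-\Lambda t},\qquad\forall t\geq0.
\]
\end{theorem}

\subsection{A sum of two squares, proof of Theorem \ref{th:PW}}

\begin{lemma}[Two squares]\label{lem:squares}
Let $(v,u)\in L^2(\Omega)\times L^2(\omega)$ satisfy \eqref{mass}, and define $w,z$ by \eqref{wz}. Then
\begin{equation}\label{squares}
2(\nu+\mu L)\,\cH=\mu\nu L\,\Vert w-\moy w\Vert_\Omega^2+\Vert z\Vert_\Omega^2.
\end{equation}
\end{lemma}

\begin{proof}
Integrate over $\Omega$ the identity
\[
(\nu+\mu L)\Big(\nu a^2+\frac\mu Lb^2\Big)=\mu\nu L\Big(a+\frac bL\Big)^2+(\nu a-\mu b)^2
\]
with $a=v-\vinf$ and $b=u-\uinf$. Here $\nu a-\mu b=z$ by \eqref{steady}. Moreover $a+b/L=w-\moy w$, since $\moy w=M_0/m_\Omega=\vinf+\uinf/L$ by \eqref{mass} and \eqref{steady}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PW}]
$(i)$ We have $w-\moy w=(v-\moy v)+(u-\moy u)/L$. Hence \eqref{PW} and the Cauchy-Schwarz inequality give
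\begin{equation}\label{est-w}
\Vert w-\moy w\Vert_\Omega^2\leq\Big(\sqrt{P_\Omega}\,\Vert\nabla v\Vert_\Omega+\sqrt{P_\omega/L}\,\Vert\nabla u\Vert_\omega\Big)^2\leq\Big(\frac{P_\Omega}{d\nu}+\frac{P_\omega}{D\mu L}\Big)\cD.
\end{equation}

$(ii)$ For almost every $x$ we have $z(x,y)=z(x,0)+\nu\int_0^y\partial_yv(x,s)\,ds$. By the Cauchy-Schwarz inequality,
\[
z(x,y)^2\leq\Big(1+\frac{\nu y}d\Big)\Big(z(x,0)^2+d\nu\int_0^L|\partial_yv(x,s)|^2\,ds\Big).
\]
The integral of the last factor over $\omega$ is at most $\cD$, so
\begin{equation}\label{est-z}
\Vert z\Vert_\Omega^2\leq\Big(L+\frac{\nu L^2}{2d}\Big)\cD.
\end{equation}
Inserting \eqref{est-w} and \eqref{est-z} in \eqref{squares} proves the theorem.
\end{proof}

\section{Long time behavior of the TPFA scheme}\label{s:dis}

\subsection{Preliminary results}

We identify the families $(v_K)$, $(v_{K^*})$, $(u_{K^*})$ with piecewise constant functions: $v$ on $\Omega$, and $v^*$, $u$ on $\omega$. Each face is given an orientation, and $[\,\cdot\,]_\sigma$ denotes the jump across it. On a road face $\sigma=K|K^*$, this means $[v]_\sigma=v_K-v_{K^*}$. From now on, $\sum_\sigma$ runs over the interior faces of $\Omega$ and the road faces, and $\sum_{\sigma^*}$ over the interior faces of $\omega$.

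The entropy is still given by \eqref{H}, while the dissipation becomes
\begin{equation}\label{D-dis}
\cD_\sharp:=d\nu\sum_\sigma\tau_\sigma[v]_\sigma^2+D\mu\sum_{\sigma^*}\tau_{\sigma^*}[u]_{\sigma^*}^2+\Vert\nu v^*-\mu u\Vert_\omega^2.
\end{equation}
Their values at step $n$ are denoted by $\cH^n$ and $\cD_\sharp^n$.

\begin{proposition}[Well-posedness and entropy dissipation]\label{prop:diss-dis}
The scheme \eqref{scheme} has a unique solution. It satisfies \eqref{mass} at each step, and $\cH^n-\cH^{n-1}\leq-\delta t\,\cD_\sharp^n$ for $n\geq1$.
\end{proposition}

\begin{proof}
Let $(\varphi,\varphi^*,\psi)$ be a piecewise constant triple. Multiply \eqref{scheme.v} by $\varphi_K$ and \eqref{scheme.u} by $\psi_{K^*}$, sum, and use \eqref{scheme.i}. This gives
\begin{multline*}
\int_\Omega\frac{v^n-v^{n-1}}{\delta t}\varphi+\int_\omega\frac{u^n-u^{n-1}}{\delta t}\psi\\
=-d\sum_\sigma\tau_\sigma[v^n]_\sigma[\varphi]_\sigma-D\sum_{\sigma^*}\tau_{\sigma^*}[u^n]_{\sigma^*}[\psi]_{\sigma^*}-\int_\omega(\nu v^{*,n}-\mu u^n)(\varphi^*-\psi).
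\end{multline*}
If $v^{n-1}$ and $u^{n-1}$ vanish, the triple $(\nu v^n,\nu v^{*,n},\mu u^n)$ yields $\nu\Vert v^n\Vert_\Omega^2+\mu\Vert u^n\Vert_\omega^2+\delta t\,\cD_\sharp^n=0$, so all the unknowns vanish. The square linear system \eqref{scheme} is thus invertible. The triple $(1,1,1)$ gives \eqref{mass}. Finally, the triple $(\nu(v^n-\vinf),\nu(v^{*,n}-\vinf),\mu(u^n-\uinf))$ and the inequality $a(a-b)\geq\frac12(a^2-b^2)$ give the last claim.
\end{proof}

\subsection{Exponential decay of the discrete entropy}

For a bounded convex open set $U\subset\R^k$, put $P_U^\sharp:=m_B(\Diam U)^2/(2m_U)$, where $B$ is a ball of $\R^k$ with radius $\Diam U$.

\begin{theorem}[Discrete entropy is controlled by dissipation]\label{th:PW-dis}
Every piecewise constant triple $(v,v^*,u)$ satisfying \eqref{mass} obeys $\Lambda_\sharp\cH\leq\cD_\sharp$, where
\begin{equation}\label{Lambda-dis}
\Lambda_\sharp:=2(\nu+\mu L)\left(\frac{\mu LP_\Omega^\sharp}{d}+\frac{\nu P_\omega^\sharp}{D}+L+\frac{\nu L^2}{d}\right)^{-1}.
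\end{equation}
\end{theorem}

This constant depends neither on the meshes nor on $\delta t$. It is bounded below by $\min(c_1d,c_2D,c_3)$ with $c_i=c_i(N,\Omega,\mu,\nu)>0$, which is the form of the rate in \cite{AC}. With Proposition \ref{prop:diss-dis} we get $(1+\Lambda_\sharp\delta t)\cH^n\leq\cH^{n-1}$, and therefore the following result.

\begin{theorem}[Exponential decay of the discrete entropy]\label{th:decay-dis}
The solution of \eqref{scheme} satisfies
\[
0\leq\cH^n\leq(1+\Lambda_\sharp\,\delta t)^{-n}\,\cH^0,\qquad\forall n\geq0.
\]
\end{theorem}

\subsection{Jumps along lines, proof of Theorem \ref{th:PW-dis}}

We only need discrete substitutes for integration along a line and for \eqref{PW}. Both come from the standard argument of \cite[proofs of Lemmas 9.1 and 10.2]{EGH}, which we write out in arbitrary dimension for completeness.

\begin{lemma}[Standard finite volume estimates]\label{lem:lines}
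Let $f$ be piecewise constant on an admissible mesh of a bounded convex open polytope $U\subset\R^k$, $k\geq1$. Set $|f|_1^2:=\sum\tau_\sigma[f]_\sigma^2$, the sum being over the interior faces. Given a unit vector $e$ and $\xi\in e^\perp$, let $J(\xi)$ be the sum of $|[f]_\sigma|$ over the interior faces crossed by the line $\xi+\R e$.
\begin{enumerate}
\item[(a)] We have $\int_{e^\perp}J^2\leq W|f|_1^2$ with $W=\Diam U$. If $U=\Omega$ and $e$ points vertically upward, this holds with $W=L$, and with the road faces included in both $J$ and $|f|_1$.
\item[(b)] We have $\Vert f-\moy f\Vert_U^2\leq P_U^\sharp\,|f|_1^2$.
\end{enumerate}
When $k=1$, the point $e^\perp$ is given measure $1$.
\end{lemma}

\begin{proof}
(a) Let $c_\sigma=|e\cdot n_{K,\sigma}|$. Almost every line avoids the boundaries of the faces, as well as the faces with $c_\sigma=0$. When such a line passes from $K$ to $K'$ through $\sigma$, \eqref{ortho} gives $d_\sigma c_\sigma=(x_{K'}-x_K)\cdot e$. Since $U$ is convex, the sum of $d_\sigma c_\sigma$ over the crossed faces telescopes, and is at most $\Diam U$. In the vertical case the road face adds the height of the first center, so the sum is the height of the last center, which is at most $L$. By the Cauchy-Schwarz inequality,
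\[
J(\xi)^2\leq W\sum_{\sigma\text{ crossed}}\frac{[f]_\sigma^2}{d_\sigma c_\sigma}.
\]
The set of $\xi$ whose line crosses $\sigma$ is the projection of $\sigma$ on $e^\perp$, of measure $m_\sigma c_\sigma$. Integration in $\xi$ gives (a).

(b) We have
\[
2m_U\Vert f-\moy f\Vert_U^2=\int_{|h|<\Diam U}\int_{U\cap(U-h)}\big(f(X+h)-f(X)\big)^2\,dX\,dh.
\]
Fix $h\neq0$ and take $e=h/|h|$. For almost every $X$, the integrand is at most $J(\xi)^2$, where $\xi$ is the projection of $X$ on $e^\perp$. Chords of $U$ have length at most $\Diam U$, so by (a) the inner integral is at most $(\Diam U)^2|f|_1^2$. Integration in $h$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PW-dis}]
$(i)$ Using Lemma \ref{lem:lines}(b) in place of \eqref{PW}, we obtain \eqref{est-w} with $P_\Omega^\sharp$, $P_\omega^\sharp$ and $\cD_\sharp$.

$(ii)$ Let $J(x)$ be the sum of the $|[v]_\sigma|$ along the vertical line through $x$, road face included. Almost everywhere, $|z(x,y)|\leq|\nu v^*(x)-\mu u(x)|+\nu J(x)$. The Cauchy-Schwarz inequality and Lemma \ref{lem:lines}(a) then give
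\begin{equation}\label{est-z-dis}
\Vert z\Vert_\Omega^2\leq L\Big(1+\frac{\nu L}d\Big)\Big(\Vert\nu v^*-\mu u\Vert_\omega^2+\frac{d\nu}L\Vert J\Vert_\omega^2\Big)\leq\Big(L+\frac{\nu L^2}d\Big)\cD_\sharp.
\end{equation}
Inserting the two bounds in \eqref{squares} proves the theorem.
\end{proof}

\section{The decay rate as a function of the parameters}\label{s:rate}

Throughout this section, $S:=\nu+\mu L$.

\subsection{Comparison with the original rate}

The explicit rate $\Lambda_2$ of \cite{AC} can be written as
\[
\frac{2S}{\Lambda_2}=\max\left\{\frac{\mu LC_N(\Diam\Omega)^2}{d}+\frac{3\nu L^2}{2d}\,;\ \frac{(\nu+6\mu L)C_{N-1}(\Diam\omega)^2}{D}\,;\ 3L\right\},
\]
where $C_1=\ln2$ and $C_k=(2^{k-1}-1)/(k-1)$ for $k\geq2$. On the other hand,
\[
\frac{2S}{\Lambda}=\Big(\frac{\mu LP_\Omega}{d}+\frac{\nu L^2}{2d}\Big)+\frac{\nu P_\omega}{D}+L.
\]
For every bounded convex open set, $P_U\leq(\Diam U)^2/\pi^2$ by \cite{PW,Beb}. Since $1/\pi^2\leq C_k/3$ for all $k$, each of the three terms in the sum is at most a third of the corresponding term in the maximum. Hence
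\[
\Lambda\geq\Lambda_2\qquad\text{for all values of the parameters.}
\]

For instance, the simulations of \cite{AC} use $\omega=(-40,40)$, $L=20$, $d=D=\mu=1$ and $\nu=5$. Then $P_\Omega=P_\omega=(80/\pi)^2$, so that $\Lambda\approx2.90\cdot10^{-3}$, while $\Lambda_2\approx9.0\cdot10^{-5}$. The exact solution
\[
(v,u)=\Big(1+e^{-(\pi/80)^2t}\sin\frac{\pi x}{80}\Big)(\vinf,\uinf)
\]
shows that no rate above $2(\pi/80)^2\approx3.08\cdot10^{-3}$ holds for all data. The larger rate $0.0123$ measured in \cite{AC} concerns data that are even in $x$, and agrees with the value $2(\pi/40)^2$ given by the first nonconstant even mode.

\subsection{Slow diffusion on the road}

The simulations of \cite{AC} indicate that the rate stays positive as $D\to0$, although $\Lambda_2\to0$. For volume-surface systems on smooth domains, decay without surface diffusion was proved in \cite{FLT}. Lemma \ref{lem:squares} gives such a bound here, for the scheme as well.

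\begin{proposition}[A rate independent of $D$]
Let $R:=L+\nu L^2/(2d)$. Theorems \ref{th:PW} and \ref{th:decay} remain true with $\Lambda$ replaced by
\[
\Lambda_0:=\frac{\mu L}{SP_\Omega/d+R}.
\]
Theorems \ref{th:PW-dis} and \ref{th:decay-dis} remain true with the rate given by the same formula, with $P_\Omega^\sharp$ in place of $P_\Omega$ and $R=L+\nu L^2/d$.
\end{proposition}

\begin{proof}
From $\mu Lw=Sv-z$ and $\Vert z-\moy z\Vert_\Omega\leq\Vert z\Vert_\Omega$ we get
\[
(\mu L)^2\Vert w-\moy w\Vert_\Omega^2\leq2S^2\Vert v-\moy v\Vert_\Omega^2+2\Vert z\Vert_\Omega^2.
\]
Therefore \eqref{squares}, \eqref{PW} and \eqref{est-z} yield
\[
2S\cH\leq\frac{2\nu S^2}{\mu L}\Vert v-\moy v\Vert_\Omega^2+\frac{2\nu+\mu L}{\mu L}\Vert z\Vert_\Omega^2\leq\frac{2S}{\mu L}\Big(\frac{SP_\Omega}d+R\Big)\cD.
\]
For the scheme, use Lemma \ref{lem:lines}(b) and \eqref{est-z-dis} instead. The decay estimates follow as before.
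\end{proof}

\end{document}
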